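\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathfrak M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator*{\res}{Res}

\title{\large\bf A SHORT PROOF OF THE ASYMPTOTIC FORMULA FOR THE $k$-TH DIVISOR FUNCTION OVER QUADRATIC POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lapkova and Zhou found an asymptotic formula for the sum of $\tau_k(F(\bx))$ over the integer points of an expanding box $X\B$, where $F$ is a quadratic polynomial in $n\ge3$ variables whose quadratic part is nonsingular. We give a short self-contained proof, which also yields the smaller error term $O(X^{n-(n-2)/\max(n,k+1)+\varepsilon})$. We subtract from $\tau_k$ a truncated Ramanujan expansion, so that the circle method is needed only for an upper bound. No singular integral has to be evaluated, and no theorem on $\tau_k$ in arithmetic progressions is quoted.
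\end{abstract}

\tableofcontents

\section{Introduction}

For an integer $k\ge2$ let $\tau_k(m)$ be the number of ordered factorisations of $m$ into $k$ positive integers, and put $\tau_k(0)=0$. Averages of $\tau_k$ over the values of a quadratic polynomial in three or more variables are usually studied by the circle method.

Suppose first that $k=2$. Guo and Zhai \cite{GZ} evaluated the sum of $\tau_2(x_1^2+x_2^2+x_3^2)$ over $1\le x_i\le X$ with an error $O(X^{8/3+\varepsilon})$, and Zhao \cite{Zhao} reduced this to $O(X^2\log^7X)$. Further work on this case is surveyed in \cite{LZ}.

For $k=3$, Sun and Zhang \cite{SZ} treated sums of three squares with an error $O(X^{11/4+\varepsilon})$, and Hu and Yang \cite{HY} treated sums of four squares with an error $O(X^{7/2+\varepsilon})$. Diagonal polynomials with $k\ge4$ were considered by Hu and L\"u \cite{HL} and by Du and Sun \cite{DuS}. A theorem of Destagnol and Sofos \cite{DS} applies to general arithmetic functions, but for quadratic forms it requires five variables. The result for all $k\ge2$, all $n\ge3$ and general quadratic polynomials is due to Lapkova and Zhou \cite{LZ}, following a preprint of Zhou \cite{Zhou}.

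The purpose of this paper is to give a simpler proof of their theorem. Let
\[
F(\bx)=\bx^TQ\bx+\mathbf L^T\bx+N,
\]
with $Q\in\Z^{n\times n}$ symmetric and nonsingular, $\mathbf L\in\Z^n$ and $N\in\Z$. Fix a product $\B\subset\R^n$ of bounded intervals, and assume that $F\ge0$ on $X\B$ once $X$ is large. As in \cite{LZ}, write
\[
\Sigma_{k,F}(X;\B)=\sum_{\bx\in X\B\cap\Z^n}\tau_k(F(\bx)),
\qquad
\varrho_F(q)=\frac{\#\{\bh\bmod q:\ q\mid F(\bh)\}}{q^{n-1}}.
\]

\begin{theorem}\label{main}
Let $n\ge3$ and $k\ge2$. With the convention $\tau_k(p^{-1})=0$, the product
\begin{equation}\label{euler}
L(s;k,F)=\prod_p\left(\frac{(1-p^{-s})^k}{1-p^{-1}}
\sum_{\ell\ge0}\frac{\varrho_F(p^\ell)\bigl(\tau_k(p^\ell)-p^{s-1}\tau_k(p^{\ell-1})\bigr)}{p^{\ell s}}\right)
\end{equation}
converges absolutely and is holomorphic for $\Re s>1/2$. For every $\varepsilon>0$ we have, as $X\to\infty$,
\[
\Sigma_{k,F}(X;\B)=\sum_{r=0}^{k-1}C_{k,r}(F)\int_{X\B}(\log F(\bt))^r\,d\bt
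+O\Bigl(X^{n-\frac{n-2}{\max(n,k+1)}+\varepsilon}\Bigr),
\]
with the real coefficients
\[
C_{k,r}(F)=\frac1{r!}\sum_{t=0}^{k-r-1}\frac{L^{(t)}(1;k,F)}{t!}\res_{s=1}\bigl((s-1)^{r+t}\zeta(s)^k\bigr).
\]
The last of these is
\[
C_{k,k-1}(F)=\frac1{(k-1)!}\prod_p\left(\Bigl(1-\frac1p\Bigr)^{k-1}\sum_{\ell\ge0}\frac{\varrho_F(p^\ell)\tau_{k-1}(p^\ell)}{p^\ell}\right)>0.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{LZ}, where the saving in the exponent is $\frac{n-2}{n+2}\min(1,\frac4{k+1})$. Our saving is strictly larger, since $\frac1n>\frac1{n+2}$ and $n+2>4$. For $(n,k)=(3,2),(3,3),(4,3)$ we recover the exponents of \cite{GZ,SZ,HY} for general $F$.

The proof in \cite{LZ} approximates two exponential sums on the major arcs and evaluates the resulting singular integral. It relies on Smith's theorem \cite{Smith} on $\tau_k$ in arithmetic progressions, on Matsumoto's proof \cite{Mat} of a conjecture of Smith, and on estimates of Pleasants \cite{Pl} and Birch \cite{Birch}. Three changes allow us to do without these results.
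\begin{enumerate}
\item We subtract from $\tau_k$ a short combination of Ramanujan sums. The main term then comes from counting lattice points in residue classes, and the quadratic exponential sum only has to be bounded.
\item Although the box has sharp edges, the exponential sum of $\tau_k$ can be cut off smoothly at no cost. The trivial bound for $\sum\tau_k(m)e(am/q)m^{-s}$ in $\Re s>0$ is then enough.
\item We identify the principal part of this series by averaging over $a$. This gives the product \eqref{euler} in a few lines.
\end{enumerate}

The individual ideas have precedents. Heath-Brown \cite{HB} used a truncated Ramanujan expansion as a model for the primes, and Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} subtract a different model from $\tau_k$. Splitting the twisted series into residue classes goes back to Estermann \cite{Est} for $k=2$. Conrey and Gonek \cite{CG} computed its principal part with Dirichlet characters and observed that it is independent of $a$. From \cite{LZ} we keep the dyadic treatment of the minor arcs, the functions $S_F$ and $\Phi_k$ below (the latter defined differently), and the summation by parts in the Euler factors. All that we need from these sources is proved here.

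\paragraph{Notations.}
We write $e(z)=e^{2\pi iz}$ and $\sigma=\Re s$, and $\|z\|$ is the distance from $z$ to $\Z$. The mean of a periodic function $\psi$ over a period is $\langle\psi\rangle$. The Ramanujan sum is
\begin{equation}\label{ram}
c_q(m)=\sum_{\substack{a\bmod q\\(a,q)=1}}e\Bigl(\frac{am}q\Bigr)=\sum_{d\mid(q,m)}d\,\mu(q/d),
\quad\text{so that}\quad |c_q(m)|\le\sum_{d\mid(q,m)}d.
\end{equation}
The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $F$, $k$, $\B$ and $\varepsilon$. The divisor bound $\tau_j(m)\ll_j m^\varepsilon$ is used freely.

\section{The proof of Theorem \ref{main}}

\subsection{Setting up the circle method}

Put
\[
\kappa=\max(n,k+1),\qquad M=X^{2/\kappa},
\]
so that the error term in Theorem \ref{main} is $O(X^{n+\varepsilon}M^{1-n/2})$. Define $S_F(q)$ and, for $\sigma>1$, the function $\Phi_k(q,s)$ by
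\begin{equation}\label{defs}
S_F(q)=\frac1{q^n}\sum_{\bh\bmod q}c_q(F(\bh)),
\qquad
\zeta(s)^k\Phi_k(q,s)=\frac1{\varphi(q)}\sum_{m\ge1}\frac{\tau_k(m)c_q(m)}{m^s}.
\end{equation}
Their properties are collected in the next lemma. Its proof, in Subsection \ref{series}, is independent of the rest of the argument.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] The function $\Phi_k(q,s)$ continues holomorphically to $\sigma>0$, and $\Phi_k(q,s)\ll q^{-\min(\sigma,1)+\varepsilon}$ uniformly for $\sigma\ge1/2$.
\item[(ii)] We have $S_F(q)\ll q^{1-n/2}$ and $\varrho_F(q)\ll q^\varepsilon$.
\item[(iii)] For $\sigma>1/2$ the series $\sum_qS_F(q)\Phi_k(q,s)$ converges absolutely and locally uniformly. It equals the product \eqref{euler}, which converges absolutely. The $C_{k,r}(F)$ are real, and $C_{k,k-1}(F)$ has the positive value stated in Theorem \ref{main}.
\end{enumerate}
\end{lemma}

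For $u>0$ let
\[
P_q(u)=\res_{s=1}\bigl(\zeta(s)^k\Phi_k(q,s)u^{s-1}\bigr)=\sum_{r=0}^{k-1}b_r(q)(\log u)^r.
\]
Integrating over the circle $|s-1|=\varepsilon$ and using Lemma \ref{local}(i), we find
\begin{equation}\label{br}
b_r(q)=\frac1{r!}\res_{s=1}\bigl((s-1)^r\zeta(s)^k\Phi_k(q,s)\bigr)\ll q^{-1+\varepsilon}.
\end{equation}
Let $P_q^+(u)=P_q(u)$ for $u\ge1$, and $P_q^+(u)=0$ for $u<1$. If $q\le M$ and $Y\ll X^2$, the supremum and the total variation of this function satisfy
\begin{equation}\label{var}
\sup_{[0,Y]}|P_q^+|+\operatorname{Var}_{[0,Y]}P_q^+\ll X^\varepsilon/q.
\end{equation}
Our model for $\tau_k$ is
\[
\tau_k^\sharp(m)=\sum_{q\le M}c_q(m)P_q^+(m).
\]
Like $\tau_k$, it vanishes at $m=0$.

Choose a constant $K>0$ such that $0\le F\le KX^2$ on $X\B$ for large $X$. Fix a smooth compactly supported function $w$ on $\R$ which equals $1$ on $[0,K]$, and set
\[
S(\alpha)=\sum_{\bx\in X\B\cap\Z^n}e(\alpha F(\bx)),
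\qquad
G(\alpha)=\sum_{m\ge1}\bigl(\tau_k(m)-\tau_k^\sharp(m)\bigr)w\Bigl(\frac m{X^2}\Bigr)e(\alpha m).
\]
Orthogonality gives
\begin{equation}\label{split}
\Sigma_{k,F}(X;\B)=\Sigma^\sharp+\int_0^1\overline{S(\alpha)}G(\alpha)\,d\alpha,
\qquad
\Sigma^\sharp=\sum_{\bx\in X\B\cap\Z^n}\tau_k^\sharp(F(\bx)).
\end{equation}
Let $\M(R)\subset\R/\Z$ be the union of the arcs
\[
|\alpha-a/q|\le R/(qX^2),\qquad 1\le a\le q\le R,\quad(a,q)=1.
\]
They may overlap. Those with a given denominator have total length at most $2R/X^2$.

We shall prove the three estimates
\begin{gather}
S(\alpha)\ll X^{n+\varepsilon}R^{-n/2}\qquad(\tfrac12\le R\le X,\ \alpha\notin\M(R)),\label{A}\\
\int_{\M(R)}|G(\alpha)|\,d\alpha\ll X^\varepsilon R^{n/2}M^{1-n/2}\qquad(R\ge1),\label{B}\\
\Sigma^\sharp=\sum_{r=0}^{k-1}C_{k,r}(F)\int_{X\B}(\log F(\bt))^r\,d\bt+O(X^{n+\varepsilon}M^{1-n/2}).\label{C}
\end{gather}
They imply the theorem as follows. The set $\M(1/2)$ is empty, and $\M(R)=\R/\Z$ for $R\ge X$ by Dirichlet's approximation theorem. So the circle is covered by the $O(\log X)$ sets $\M(R)\setminus\M(R/2)$ with $R=1,2,4,\dots$ and $R<2X$. By \eqref{A} and \eqref{B}, each of them contributes $O(X^{n+\varepsilon}M^{1-n/2})$ to the integral in \eqref{split}. Together with \eqref{C} and Lemma \ref{local}(iii), this proves Theorem \ref{main}.

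\subsection{Contribution from the minor arcs}

The bound \eqref{A} is Weyl's inequality, and we include the classical argument.

\begin{proof}[Proof of \eqref{A}]
Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le X^2/R$ and $|\alpha-a/q|\le R/(qX^2)\le q^{-2}$. Since $\alpha\notin\M(R)$, we have $q>R$. Now
\begin{equation}\label{diff}
F(\bx+\by)-F(\bx)=(2Q\by)^T\bx+F(\by)-N,
\end{equation}
and for fixed $\by$ the conditions $\bx,\bx+\by\in X\B$ define a box. Summing geometric series in $\bx$, and using that $\by\mapsto2Q\by$ is injective, we obtain
\[
|S(\alpha)|^2\ll\sum_{|\by|\ll X}\prod_{i=1}^n\min\bigl(X,\|\alpha(2Q\by)_i\|^{-1}\bigr)
\le\Bigl(\sum_{|z|\ll X}\min\bigl(X,\|\alpha z\|^{-1}\bigr)\Bigr)^n.
\]
As the integer $z$ runs over an interval of length $q/2$, the points $\alpha z$ are at least $1/(2q)$ apart modulo $1$. The last sum is therefore
\[
\ll(X/q+1)(X+q\log2q)\ll(X^2/q+X+q)\log X\ll X^2R^{-1}\log X.\qedhere
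\]
\end{proof}

\begin{proof}[Proof of \eqref{B} for $R>M$]
For $1\le m\ll X^2$, the bounds \eqref{ram} and \eqref{var} give
\[
\tau_k^\sharp(m)\ll X^\varepsilon\sum_{d\mid m}\ \sum_{q\le M,\ d\mid q}\frac dq\ll X^\varepsilon.
\]
Hence $\int_0^1|G|^2\ll X^{2+\varepsilon}$ by Parseval's identity. The set $\M(R)$ has measure at most $2R^2/X^2$, so Cauchy's inequality yields
\[
\int_{\M(R)}|G(\alpha)|\,d\alpha\ll X^\varepsilon R\le X^\varepsilon R\,(R/M)^{n/2-1}.\qedhere
\]
\end{proof}

\subsection{Contribution from the major arcs}

Near a rational with small denominator, the main terms coming from $\tau_k$ and $\tau_k^\sharp$ cancel. Section \ref{divisor} proves this in the following form.

\begin{lemma}\label{cancel}
If $(a,q)=1$, $q\le M$, $T\ge1$ and $|\beta|\le T/X^2$, then
\[
G(a/q+\beta)\ll X^\varepsilon(q^kT^{k+1}+qTM).
\]
\end{lemma}

\begin{proof}[Proof of \eqref{B} for $1\le R\le M$]
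Apply Lemma \ref{cancel} with $T=R/q$. Since $R\le M$ and $k\ge2$,
\[
\int_{\M(R)}|G(\alpha)|\,d\alpha
\ll X^\varepsilon\frac R{X^2}\sum_{q\le R}\Bigl(\frac{R^{k+1}}q+RM\Bigr)
\ll X^\varepsilon M\frac{R^{k+1}}{X^2}.
\]
Finally $X^2=M^\kappa$, whence $R^{k+1}/X^2\le(R/M)^\kappa\le(R/M)^{n/2}$.
\end{proof}

\section{The estimates for $\tau_k$ and its model}\label{divisor}

Both here and in Section \ref{mainterm}, sums of $\tau_k^\sharp$ are evaluated by comparing a Riemann sum with an integral.

\begin{lemma}\label{riemann}
Let $\psi:\Z^\nu\to\C$ have period $q$ in each variable. Let $g:\R^\nu\to\C$ be a Borel function which vanishes outside $[-U,U]^\nu$, where $U\ge q$, and which has total variation at most $V$ on every line parallel to a coordinate axis. Then
\[
\sum_{\bx\in\Z^\nu}\psi(\bx)g(\bx)=\langle\psi\rangle\int_{\R^\nu}g(\bt)\,d\bt+O_\nu\bigl(qVU^{\nu-1}\langle|\psi|\rangle\bigr).
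\]
\end{lemma}

\begin{proof}
When $\nu=1$, comparing $g(x)$ with the mean of $g$ over $[x,x+q]$ shows that the sum of $g$ over a residue class modulo $q$ differs from $q^{-1}\int g$ by at most $V$. Applying this to one variable at a time, we get in general
\[
\sum_{\bx\equiv\bh\bmod q}g(\bx)=q^{-\nu}\int_{\R^\nu}g(\bt)\,d\bt+O_\nu\bigl(V(U/q)^{\nu-1}\bigr).
\]
Multiply by $\psi(\bh)$ and sum over $\bh$ modulo $q$.
\end{proof}

For $\tau_k$ itself we use only the following facts.

\begin{lemma}\label{twist}
Let $(a,q)=1$. The series $D(s,a/q)=\sum_{m\ge1}\tau_k(m)e(am/q)m^{-s}$ continues holomorphically to $\sigma>0$, $s\ne1$. At $s=1$ it has the same principal part as $\zeta(s)^k\Phi_k(q,s)$. For $\sigma\ge\varepsilon$ and $|s-1|\ge1/2$ it is $O(q^k|s|^k)$.
\end{lemma}

\begin{proof}
Sorting the $k$ factors of $m$ into residue classes, we have for $\sigma>1$
\begin{equation}\label{classes}
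D(s,a/q)=\sum_{h_1,\dots,h_k\bmod q}e\Bigl(\frac{ah_1\cdots h_k}q\Bigr)\prod_{i=1}^kZ_{h_i}(s),
\qquad Z_h(s)=\sum_{\substack{m\ge1\\m\equiv h\bmod q}}m^{-s}.
\end{equation}
The number of $m\equiv h\pmod q$ in $[1,u]$ is $(u-1)/q+E_h(u)$ with $|E_h(u)|\le1$. By partial summation,
\[
Z_h(s)=\frac1{q(s-1)}+H_h(s),\qquad H_h(s)=s\int_1^\infty E_h(u)u^{-s-1}\,du.
\]
For $\sigma>0$ the function $H_h$ is holomorphic and $|H_h(s)|\le|s|/\sigma$. This gives the continuation and the bound.

Insert this decomposition in \eqref{classes} and multiply out, to obtain $2^k$ sums. The one containing $\prod_iH_{h_i}(s)$ is holomorphic. In each of the others some $h_i$ occurs only in the exponential. Summing the exponential over this $h_i$ gives $q$ if $q\mid\prod_{j\ne i}h_j$ and $0$ otherwise, whatever the reduced residue $a$. Thus the principal part of $D(s,a/q)$ is independent of $a$. It is therefore also the principal part of the average of $D(s,a/q)$ over the reduced residues $a$. By \eqref{defs}, this average is $\zeta(s)^k\Phi_k(q,s)$.
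\end{proof}

\begin{proof}[Proof of Lemma \ref{cancel}]
Put $f(u)=w(u/X^2)e(\beta u)$ and $I=\int_0^\infty f(u)P_q(u)\,du$. The function $f$ is supported on $|u|\ll X^2$, and $f^{(j)}\ll_j(T/X^2)^j$. It suffices to show that
\begin{align}
\sum_{m\ge1}\tau_k(m)e(am/q)f(m)&=I+O(X^\varepsilon q^kT^{k+1}),\label{true}\\
\sum_{m\ge1}\tau_k^\sharp(m)e(am/q)f(m)&=I+O(X^\varepsilon qTM).\label{model}
\end{align}

Let $\widetilde f(s)=\int_0^\infty f(u)u^{s-1}\,du$, which is holomorphic for $\sigma>0$. For $\varepsilon\le\sigma\le2$ and $j\ge0$, integration by parts gives
\[
\widetilde f(s)=\frac{(-1)^j}{s(s+1)\cdots(s+j-1)}\int_0^\infty f^{(j)}(u)u^{s+j-1}\,du\ll_jX^{2\sigma}\Bigl(\frac T{|s|}\Bigr)^j.
\]
By Mellin inversion, the left side of \eqref{true} is $\frac1{2\pi i}\int_{\sigma=2}D(s,a/q)\widetilde f(s)\,ds$. Lemma \ref{twist} and the case $j=k+2$ allow us to move the line to $\sigma=\varepsilon$. The residue at $s=1$ is that of $\zeta(s)^k\Phi_k(q,s)\widetilde f(s)$, which is $I$ by the definition of $P_q$. By the cases $j=0$ and $j=k+2$, the new line contributes
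\[
\ll X^{2\varepsilon}q^k\int_{\sigma=\varepsilon}|s|^k\min\bigl(1,(T/|s|)^{k+2}\bigr)\,|ds|\ll X^{2\varepsilon}q^kT^{k+1}.
\]
This proves \eqref{true}.

For each $d\le M$ apply Lemma \ref{riemann} with $\nu=1$, $\psi(m)=c_d(m)e(am/q)$ and $g=fP_d^+$. The function $\psi$ has period $dq$. By \eqref{ram}, its mean is $1$ if $d=q$ and $0$ otherwise, and $\langle|\psi|\rangle\le\tau_2(d)$. Since $f$ is bounded and has variation $O(T)$, \eqref{var} gives $V\ll X^\varepsilon T/d$. So the error is $O(X^\varepsilon qT)$ for each $d$, and the only main term is $\int_1^\infty fP_q=I+O(1)$. Summing over $d$ proves \eqref{model}.
\end{proof}

\section{The main term and the singular series}\label{mainterm}

\subsection{The main term}

\begin{proof}[Proof of \eqref{C}]
For each $q\le M$ apply Lemma \ref{riemann} with $\nu=n$, $U\asymp X$ and
\[
\psi(\bx)=c_q(F(\bx)),\qquad g(\bt)=\mathbf 1_{X\B}(\bt)P_q^+(F(\bt)).
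\]
On any line $F$ has at most two monotone pieces, so $V\ll X^\varepsilon/q$ by \eqref{var}. We have $\langle\psi\rangle=S_F(q)$, and $\langle|\psi|\rangle\le\sum_{d\mid q}\varrho_F(d)\ll q^\varepsilon$ by \eqref{ram} and Lemma \ref{local}(ii). Summing over $q$ gives
\[
\Sigma^\sharp=\sum_{r=0}^{k-1}\Bigl(\sum_{q\le M}S_F(q)b_r(q)\Bigr)\int_{X\B\cap\{F\ge1\}}(\log F(\bt))^r\,d\bt+O(MX^{n-1+\varepsilon}).
\]
The error is admissible because $X\ge M^{n/2}$, and each integral is $O(X^{n+\varepsilon})$.

By \eqref{br} and Lemma \ref{local}(ii) we have $S_F(q)b_r(q)\ll q^{-n/2+\varepsilon}$. So the sum over $q$ may be completed with an error $O(M^{1-n/2+\varepsilon})$. By Lemma \ref{local}(iii) and Taylor's formula for $L(s;k,F)$ at $s=1$, the complete sum is
\[
\sum_{q\ge1}S_F(q)b_r(q)=\frac1{r!}\res_{s=1}\bigl((s-1)^r\zeta(s)^kL(s;k,F)\bigr)=C_{k,r}(F).
\]

It remains to remove the condition $F\ge1$. Fix a unit vector $\mathbf v$ with $c=\mathbf v^TQ\mathbf v\ne0$. On a line $\bt_0+y\mathbf v$ we have $F=c(y-y_1)(y-y_2)$ with $y_1,y_2\in\C$, so $|F|\le\delta$ only on a set of length $O(\delta^{1/2})$. The part of $X\B$ where $F\le\delta$ therefore has volume $O(\delta^{1/2}X^{n-1})$. Taking $\delta=2^{-j}$, we get
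\[
\int_{X\B\cap\{F<1\}}|\log F(\bt)|^r\,d\bt\ll X^{n-1}\sum_{j\ge0}(j+1)^r2^{-j/2}\ll X^{n-1},
\]
which is again admissible.
\end{proof}

\subsection{The singular series}\label{series}

\begin{proof}[Proof of Lemma \ref{local}]
(i) The quotient $c_q(m)/\varphi(q)$ is multiplicative in $q$. If $q=p^j$ and $p^\ell$ exactly divides $m$, it equals $1$, $-1/(p-1)$ or $0$ according as $\ell\ge j$, $\ell=j-1$ or $\ell<j-1$. Hence the Dirichlet series in \eqref{defs} factors over the primes, $\Phi_k(q,s)$ is multiplicative in $q$, and
\begin{equation}\label{phi}
\Phi_k(p^j,s)=(1-p^{-s})^k\Bigl(\sum_{\ell\ge j}\lambda_\ell-\frac{\lambda_{j-1}}{p-1}\Bigr)\qquad(j\ge0),
\end{equation}
where $\lambda_\ell=\tau_k(p^\ell)p^{-\ell s}$ and $\lambda_{-1}=0$. This is holomorphic for $\sigma>0$. For $\sigma\ge1/2$ and $j\ge1$, the inequalities $\tau_k(p^{j+i})\le\tau_k(p^j)\tau_k(p^i)$ and $\tau_k(p^{j-1})\le\tau_k(p^j)$ give
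\[
\Phi_k(p^j,s)\ll_k\tau_k(p^j)\bigl(p^{-j\sigma}+p^{-1-(j-1)\sigma}\bigr)\ll\tau_k(p^j)p^{-j\min(\sigma,1)}.
\]
Multiplicativity and the divisor bound now give (i).

(ii) If $(a,q)=1$, then by \eqref{diff}
\[
\Bigl|\sum_{\bh\bmod q}e(aF(\bh)/q)\Bigr|^2\le q^n\,\#\{\by\bmod q:\ 2Q\by\equiv\mathbf 0\}\le q^n|\det2Q|^n,
\]
since $2Q\by\equiv\mathbf 0$ implies $(\det2Q)\by\equiv\mathbf 0\pmod q$. Summing over $a$ gives $S_F(q)\ll q^{1-n/2}$. By \eqref{ram} we also have
\begin{equation}\label{conv}
S_F(q)=\sum_{d\mid q}\mu(q/d)\varrho_F(d),
\end{equation}
and so $\varrho_F(q)=\sum_{d\mid q}S_F(d)\ll q^\varepsilon$.

(iii) As $n\ge3$, parts (i) and (ii) give $S_F(q)\Phi_k(q,s)\ll q^{-1/2-\min(\sigma,1)+\varepsilon}$, which proves the convergence of the series. The function $\varrho_F$ is multiplicative by the Chinese remainder theorem, and hence so is $S_F$. The series thus has an absolutely convergent Euler product. By \eqref{conv} and summation by parts, its factor at $p$ is
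\[
\sum_{j\ge0}S_F(p^j)\Phi_k(p^j,s)=\sum_{j\ge0}\varrho_F(p^j)\bigl(\Phi_k(p^j,s)-\Phi_k(p^{j+1},s)\bigr),
\]
the boundary term tending to $0$ by (i) and (ii). From \eqref{phi},
\[
\Phi_k(p^j,s)-\Phi_k(p^{j+1},s)=\frac{(1-p^{-s})^k}{1-p^{-1}}\Bigl(\lambda_j-\frac{\lambda_{j-1}}p\Bigr),
\]
so this is the factor at $p$ in \eqref{euler}.

The product is real for real $s$, so the $C_{k,r}(F)$ are real. Moreover $C_{k,k-1}(F)=L(1;k,F)/(k-1)!$, and the identity $\tau_k(p^\ell)-\tau_k(p^{\ell-1})=\tau_{k-1}(p^\ell)$ turns this into the product stated in the theorem. That product converges absolutely and all its factors are positive, so it is positive.
\end{proof}

\section{Final remarks}

The proof used only that $F$ and $2Q$ have integer coefficients. It therefore covers every quadratic $F\in\Z[x_1,\dots,x_n]$ with nonsingular quadratic part, including those with odd cross terms, which are also allowed in \cite{Zhou}. We have not tried to optimise the exponent. In special cases much more is true, as Zhao's result \cite{Zhao} shows.

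\end{document}
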